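\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\old}{\gamma^{\mathrm{OLD}}}
\newcommand{\ms}{\bar{s}}

\begin{document}

\title{Optimal upper bounds for open-locating-dominating codes in graphs of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $C$ of vertices of a graph is an open-locating-dominating code if the open neighbourhoods of the vertices meet $C$ in non-empty and pairwise different sets. Consider a connected graph of order $n$ and maximum degree at most $\Delta$, where $\Delta \geq 3$, that has such a code. It is known that $3n/4$ codewords suffice if the graph is cubic (Henning and Yeo, 2014). Apart from a few small graphs, $(2\Delta-1)n/(2\Delta)$ codewords suffice if it has no $4$-cycles (Chakraborty, Foucaud and Henning, 2024). We determine the optimal bound for all graphs, and for regular graphs of every degree. Unless the graph is a half graph, $2\Delta n/(2\Delta+1)$ codewords suffice, and for each $\Delta$ infinitely many connected graphs need this many. For $\Delta$-regular graphs, the optimal bound is $\Delta n/(\Delta+1)$.
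\end{abstract}

\section{Introduction}

Throughout the paper, $G=(V,E)$ is a finite simple graph on $n$ vertices. The \emph{open neighbourhood} $N(u)$ of $u \in V$ consists of the vertices adjacent to $u$, and $G[X]$ is the subgraph induced by $X \subseteq V$. We refer to a set $C \subseteq V$ as a \emph{code} and to its members as \emph{codewords}. The \emph{$I$-set} of a vertex $u$ is
\[
I(C;u) = I(u) = N(u) \cap C \textrm{.}
\]
The next notion is the open-neighbourhood counterpart of the identifying codes of Karpovsky \emph{et al.} \cite{KCL}. It goes back to Honkala \emph{et al.} \cite{HLR} and to Seo and Slater \cite{SS}, and it is also known as an identifying open code.

\begin{definition}
A code $C \subseteq V$ is \emph{open-locating-dominating}, or an \emph{OLD code}, if the sets $I(C;u)$, $u \in V$, are non-empty and pairwise different.
\end{definition}

Equivalently, $C$ has to meet every set $N(u)$ and every symmetric difference $N(u) \, \triangle \, N(v)$ with $u \neq v$. Thus an OLD code exists exactly when $G$ has no isolated vertex and no two vertices with the same open neighbourhood. Such a graph is called \emph{locatable}, and $\old(G)$ denotes the smallest size of an OLD code in it.

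The \emph{half graph} $H_k$ is the bipartite graph with the colour classes $\{a_1, \ldots, a_k\}$ and $\{b_1, \ldots, b_k\}$ in which
\[
N(a_i) = \{ b_1, \ldots, b_i \} \quad \textrm{and} \quad N(b_i) = \{ a_i, \ldots, a_k \} \textrm{.}
\]
Its maximum degree is $k$, and $a_i \leftrightarrow b_{k+1-i}$ is an automorphism. Foucaud \emph{et al.} \cite{FGRS} proved that the half graphs are the only connected graphs with $\old(G)=n$. This raises the question of how large a proportion of the vertices the other connected graphs may require when the degrees are bounded.

Two special cases have been answered. Henning and Yeo \cite{HY} proved that $\old(G) \leq 3n/4$ for every locatable cubic graph. Chakraborty \emph{et al.} \cite{CFH} considered connected locatable graphs with $n \geq 5$, maximum degree at most $\Delta$ (where $\Delta \geq 3$) and no $4$-cycles. They proved that $\old(G) \leq (2\Delta-1)n/(2\Delta)$, unless $G$ is the star $K_{1,\Delta}$ with each edge subdivided once. To our knowledge, the optimal bound has not been known for any $\Delta \geq 3$ when $4$-cycles are allowed, nor for regular graphs of any degree above three. (For degree bounds on ordinary identifying codes, where half graphs are no obstacle and the constants are different, see \cite{FKKR,FP}.)

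We settle both questions. First, we show that every connected locatable graph of maximum degree at most $\Delta$, other than a half graph, satisfies
\[
\old(G) \leq \frac{2\Delta}{2\Delta+1}\, n \qquad (\Delta \geq 3) \textrm{.}
\]
For each $\Delta$, infinitely many connected graphs attain equality. In particular, the bound of \cite{CFH} does not extend to graphs with $4$-cycles, even if an additive constant is allowed. Second, we show that every locatable $\Delta$-regular graph satisfies
\[
\old(G) \leq \frac{\Delta}{\Delta+1}\, n \qquad (\Delta \geq 4) \textrm{,}
\]
and we find all connected graphs attaining this bound. The theorem of Henning and Yeo is the same inequality for $\Delta=3$.

Both proofs use the idea by which Junnila and Laihonen \cite{JL} found the optimal density of $2$-identifying codes in the hexagonal grid. The quantity to be estimated is written as a sum of local \emph{shares}, a notion due to Slater \cite{S}. A \emph{shifting scheme} then redistributes the shares so that no vertex holds more than the desired average.

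Section~\ref{Basics} introduces the shares needed for the first bound and presents the extremal graphs. The first bound is proved in Section~\ref{General} and the second one in Section~\ref{Regular}.

\section{Basics} \label{Basics}

In this section, $G$ is a locatable graph of maximum degree at most $\Delta$, the code $C$ is an OLD code of minimum size, and $S = V \setminus C$. In \cite{JL}, shares are used to bound the number of vertices per codeword. Here we need the opposite estimate, namely a bound on the number of codewords per vertex of $S$.

We add a dummy vertex $o$ with $I(o) = \emptyset$, and write $V_0 = V \cup \{o\}$ and $C_0 = C \cup \{o\}$. The $I$-sets of all the elements of $V_0$ are different. A pair $\{x,y\} \subseteq V_0$ is a \emph{link} with the \emph{label} $c$ if $I(x) \, \triangle \, I(y) = \{c\}$. Its \emph{upper end} is the one whose $I$-set contains $c$, and the other one is its \emph{lower end}. Since no codeword can be removed from $C$, each codeword labels some link.

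Let $B$ be the set of codewords that label a link with at least one end in $S$, and let $F = C \setminus B$. For each $c \in C$ we fix one link $e(c)$ with the label $c$. If $c \in B$, we choose it to have an end in $S$. If $c \in F$, then both ends of $e(c)$ lie in $C_0$, and we denote the upper end by $c^+$ and the lower end by $c^-$.

Let $\Gamma$ be the graph on $V_0$ whose edges are the links $e(c)$. As in the proof of Bondy's theorem \cite{B}, the graph $\Gamma$ is a forest: every label would have to occur an even number of times along a cycle, whereas the labels are distinct. Moreover,
\begin{equation} \label{PathEq}
I(x) \, \triangle \, I(y) \textrm{ is the set of labels on the path from } x \textrm{ to } y \textrm{ in } \Gamma \textrm{,}
\end{equation}
whenever this path exists.

The first lemma expresses the symmetry of adjacency. We write $[P]=1$ if the statement $P$ holds, and $[P]=0$ otherwise.

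\begin{lemma} \label{SymLemma}
Let $x,y \in C_0$, and put $f(z) = [z \in I(x)] - [z \in I(y)]$ for $z \in V_0$. Then for every $c \in F$ we have
\[
f(c^+) - f(c^-) = [c=x] - [c=y] \textrm{.}
\]
\end{lemma}
\begin{proof}
For $x,z \in C_0$, the conditions $z \in I(x)$ and $x \in I(z)$ are equivalent. Hence
\[
[c^+ \in I(x)] - [c^- \in I(x)] = [x \in I(c^+)] - [x \in I(c^-)] = [c=x] \textrm{.}
\]
The claim follows by subtracting the same identity for $y$.
\end{proof}

Next we follow the links from one codeword to another. (Related arguments on forced vertices appear in \cite{FGRS,FP}.) A \emph{chain} is a sequence $c_0, c_1, \ldots, c_{m+1}$ with $m \geq 1$ such that $c_0, c_{m+1} \in B \cup \{o\}$ and
\[
c_i \in F \quad \textrm{and} \quad e(c_i) = \{c_{i-1}, c_{i+1}\} \qquad (i=1,\ldots,m) \textrm{.}
\]
A chain and its reversal count as two chains. The sequences $c_0,c_2,c_4,\ldots$ and $c_1,c_3,c_5,\ldots$ are the \emph{even path} and the \emph{odd path} of the chain. They have $\lceil m/2 \rceil$ and $\lfloor m/2 \rfloor$ links of $\Gamma$, respectively. A path is \emph{rising} if the $I$-sets increase at every step, and \emph{falling} if they decrease at every step.

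\begin{lemma} \label{ChainLemma}
Each $c \in F$ occurs in exactly two chains, once in each, and these are reversals of each other. In every chain, one of the even and odd paths is rising and the other one is falling.
\end{lemma}
\begin{proof}
Let $c \in F$. The codeword $c^+$ is adjacent to $c$, so $c^+ \neq c$. Also $c^- \neq c$, since otherwise $c^+ \in I(c) \subset I(c^+)$. Lemma~\ref{SymLemma} with $x=c^+$ and $y=c^-$ gives
\[
[d^+=c] - [d^-=c] = [d=c^+] - [d=c^-] \qquad \textrm{for all } d \in F \textrm{.}
\]
Thus, for $c,d \in F$, the equality $d=c^+$ implies $c=d^+$, and $d=c^-$ implies $c=d^-$. Joining each $c \in F$ to those of $c^+$ and $c^-$ that lie in $F$ therefore gives a graph on $F$ of maximum degree at most two.

Suppose that $c_i, c_{i+1} \in F$ have the links $\{c_{i-1},c_{i+1}\}$ and $\{c_i,c_{i+2}\}$. By the above, $I(c_{i-1}) \subset I(c_{i+1})$ holds if and only if $I(c_i) \supset I(c_{i+2})$. This proves the second claim. It also shows that the graph on $F$ has no cycle, since going around one repeatedly would give an infinite increasing sequence of $I$-sets. Hence its components are paths, and each of them extends to exactly one chain in each direction.
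\end{proof}

Notice that if a chain ends in $o$, then $o$ is the last vertex of its falling path. In particular, if $c_0=c_{m+1}=o$, then the even path is rising and $m=2k$ is even. In this case
\begin{equation} \label{HalfEq}
I(c_{2i}) = \{c_1,c_3,\ldots,c_{2i-1}\} \quad \textrm{and} \quad I(c_{2i-1}) = \{c_{2i},c_{2i+2},\ldots,c_{2k}\}
\end{equation}
for $i=1,\ldots,k$. So $\{c_1,\ldots,c_m\}$ induces a component of $G[C]$ isomorphic to $H_k$. We call a component arising in this way \emph{closed}. It is contained in $F$ and has at most $2\Delta$ vertices.

Each of the other codewords of $F$ is divided evenly between those ends of its chain that lie in $B$. More precisely, a chain with $c_0 \in B$ has the \emph{weight} $m/2$ if $c_{m+1} \in B$, and the weight $m$ if $c_{m+1}=o$. The \emph{share} of $c \in B$ is
\[
s(c) = 1 + (\textrm{the total weight of the chains with } c_0=c) \textrm{.}
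\]
By Lemma~\ref{ChainLemma}, we have
\begin{equation} \label{TotalEq}
|C| = \sum_{c \in B} s(c) + \sum_{K \textrm{ closed}} |K| \textrm{.}
\end{equation}

\begin{lemma} \label{ShareLemma}
For every $c \in B$ we have $s(c) \leq 2\Delta$.
\end{lemma}
\begin{proof}
The even paths of the chains starting at $c$ have different first links. Hence they form a subtree of $\Gamma$ with $l+1$ vertices, where $l$ is their total length. The weight of each chain is at most twice the length of its even path.

If all these paths are rising, then any element of $I(c)$ is adjacent to all $l+1$ vertices. Thus $l \leq \Delta-1$ and $s(c) \leq 2l+1 < 2\Delta$.

Suppose that one of the paths is falling. Its last label belongs to $I(c)$. By \eqref{PathEq}, this label is adjacent to all the vertices of the subtree except the end of that path, so $l \leq \Delta$. The corresponding chain either ends in $B$, or ends in $o$ and has $m$ odd. In both cases its weight is at most $2\lceil m/2 \rceil - 1$. Therefore $s(c) \leq 1+(2l-1) \leq 2\Delta$.
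\end{proof}

The following example shows that $2\Delta$ codewords per non-codeword can indeed be necessary.

\begin{example} \label{ExtremalExample}
Let $\Delta \geq 3$ and $p \geq 3$. Take a cycle of length $p$. For each vertex $r$ of the cycle, take a new copy of $H_\Delta$ and join $r$ to its vertex $a_1$. The resulting graph is connected and locatable, has maximum degree $\Delta$, and has $n=(2\Delta+1)p$ vertices. In each copy, an OLD code has to meet the following sets:
\begin{itemize}
\item $N(b_\Delta) = \{a_\Delta\}$ and $N(b_i) \, \triangle \, N(b_{i+1}) = \{a_i\}$ for $1 \leq i < \Delta$,
\item $N(a_{i-1}) \, \triangle \, N(a_i) = \{b_i\}$ for $3 \leq i \leq \Delta$, and
\item $N(a_1) = \{b_1,r\}$, $N(a_2) = \{b_1,b_2\}$ and $N(a_1) \, \triangle \, N(a_2) = \{b_2,r\}$.
\end{itemize}
Hence the code omits at most one of $r$ and the $2\Delta$ vertices of its copy. Consequently, $\old(G) \geq 2\Delta p = 2\Delta n/(2\Delta+1)$.
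\end{example}

\section{The proof of the general bound} \label{General}

In this section, $\Delta \geq 3$ and $G$ is a connected locatable graph of maximum degree at most $\Delta$ that is not a half graph. Among the OLD codes of minimum size, we choose $C$ so that $G[C]$ has as few components as possible. We keep the notation of Section~\ref{Basics}.

Lemma~\ref{ShareLemma} alone is not enough, because a single vertex of $S$ may be an end of many links, and then $|B|$ is much larger than $|S|$. We show that the shares are correspondingly smaller in this situation. The rules of Section~\ref{Rules} shift the whole right-hand side of \eqref{TotalEq} to the vertices of $S$. Section~\ref{Main} states three lemmas, according to which no vertex receives more than $2\Delta$, and deduces the bound. The lemmas are proved in Section~\ref{Proofs}.

\subsection{The rules of the shifting scheme} \label{Rules}

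A \emph{cluster} is a component $T$ of the forest $\Gamma[S]$. Adding to $T$ the links of $\Gamma$ between $T$ and $C_0$ gives a tree $\widehat{T}$. The vertices of $\widehat{T}$ in $C_0$ are leaves of $\widehat{T}$, and we call them the \emph{terminals} of $T$. For each $c \in B$, the link $e(c)$ belongs to exactly one tree $\widehat{T}$, and all labels of $\widehat{T}$ lie in $B$.

The \emph{core} of $T$ is the smallest subtree of $\widehat{T}$ containing all the terminals. If there are no terminals, we let the core be an arbitrary vertex of $T$. If the core has links, then its leaves are exactly the terminals. Its links are then partitioned into \emph{segments}, that is, maximal paths whose internal vertices have degree two in the core.

In the rules 2--5 below, $c \in B$ and $T$ is the cluster with $e(c)$ in $\widehat{T}$.
\begin{itemize}
\item \textbf{Rule 1.} For each closed component $K$, choose a vertex of $S$ with a neighbour in $K$, and shift $|K|$ units to it. (Such a vertex exists since $G$ is connected and is not a half graph.)
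\item \textbf{Rule 2.} If $e(c)$ is not in the core, shift all of $s(c)$ to the end of $e(c)$ that is farther from the core.
\item \textbf{Rule 3.} If $e(c)$ is in the core, shift the term $1$ of $s(c)$ to one end of $e(c)$ lying in $T$.
\item \textbf{Rule 4.} If $e(c)$ is in the core, then for each chain such that $c_0=c$ and $c_1$ is a terminal of $T$, shift the weight of the chain to the neighbour of $c_1$ in $\widehat{T}$.
\item \textbf{Rule 5.} For each segment, add up the weights of the remaining chains that start at its labels, and divide the sum evenly among its internal vertices.
\end{itemize}
We write $\ms(u)$ for the total amount received by $u \in S$.

\subsection{The main theorem} \label{Main}

We need the following three lemmas, whose proofs are given in Section~\ref{Proofs}. The first one shows in particular that the rule~5 has nothing to distribute when a segment has no internal vertices.

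\begin{lemma} \label{CoreLemma}
Let $T$ be a cluster.
\begin{itemize}
\item[(i)] For a segment with $p$ links, the sum in the rule~5 is at most $p-1$.
\item[(ii)] If a chain with $m \geq 2$ starts at a label $c_0$ of the core of $T$, then $c_1$ is a terminal of $T$. Moreover, it is the only terminal on its side of $e(c_0)$ in the core.
\end{itemize}
\end{lemma}

\begin{lemma} \label{OutsideLemma}
If $u \in S$ is not an end of a link of a core, then $\ms(u) \leq 2\Delta$.
\end{lemma}

\begin{lemma} \label{InsideLemma}
If $u \in S$ is an end of a link of a core, then $\ms(u) \leq 2\Delta$.
\end{lemma}

\begin{thm} \label{MainThm}
Let $\Delta \geq 3$. If $G$ is a connected locatable graph of order $n$ and maximum degree at most $\Delta$, and $G$ is not a half graph, then
\[
\old(G) \leq \frac{2\Delta}{2\Delta+1}\, n \textrm{.}
\]
For each $\Delta$, equality holds for infinitely many such graphs.
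\end{thm}
\begin{proof}
By \eqref{TotalEq} and Lemma~\ref{CoreLemma}(i), the vertices of $S$ receive $|C|$ units in total. Lemmas~\ref{OutsideLemma} and \ref{InsideLemma} therefore give
\[
|C| = \sum_{u \in S} \ms(u) \leq 2\Delta |S| = 2\Delta(n-|C|) \textrm{,}
\]
which is the claimed inequality. The graphs of Example~\ref{ExtremalExample} attain it.
\end{proof}

\subsection{The proofs of the lemmas} \label{Proofs}

The requirement that $G[C]$ has few components is used only in the following auxiliary result.

\begin{lemma} \label{ExchangeLemma}
Let $K$ be a component of $G[C]$ isomorphic to a half graph, and let $u \in S$ have a neighbour in $C \setminus K$. If $u$ has a neighbour in one colour class of $K$, then the other colour class contains an element of $B$.
\end{lemma}
\begin{proof}
Name the vertices of $K$ as in $H_k$, and put $a_0=o$. By symmetry, we may assume that $u$ is adjacent to one of $a_1,\ldots,a_k$. If it is adjacent to all of them, let $i=1$. Otherwise, choose $i \geq 2$ so that $u$ is adjacent to exactly one of $a_{i-1}$ and $a_i$.

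In both cases $u$ is adjacent to exactly one of $a_{i-1}$ and $a_i$. Furthermore, $(K \setminus \{b_i\}) \cup \{u\}$ induces a connected graph. Indeed, $u$ (if $i=1$) or $b_1$ (if $i \geq 2$) is adjacent to all of $a_1,\ldots,a_k$, and each remaining vertex has a neighbour among these.

Suppose that $b_i \in F$. Then every link with the label $b_i$ has both ends in $C_0$. Its upper end is some $a_j$ with $j \geq i$, and its lower end has the $I$-set $\{b_1,\ldots,b_j\} \setminus \{b_i\}$. The lower end is thus one of $a_0,\ldots,a_k$, which forces $j=i$. Hence $\{a_{i-1},a_i\}$ is the only pair in $V_0$ whose $I$-sets become equal when $b_i$ is removed from $C$.

It follows that $(C \setminus \{b_i\}) \cup \{u\}$ is an OLD code of minimum size. As $u$ has a neighbour in $C \setminus K$, this code induces fewer components than $C$. This contradiction shows that $b_i \in B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{CoreLemma}]
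Consider a chain starting at a label $c_0$ of the core. Let $x$ and $y$ be terminals on different sides of $e(c_0)$, and let $f$ be as in Lemma~\ref{SymLemma}. By \eqref{PathEq}, the function $f$ is non-zero exactly on the labels of the path from $x$ to $y$. These labels lie in $B$ and include $c_0$. If $c_1 \notin \{x,y\}$, then Lemma~\ref{SymLemma} gives $f(c_2)=f(c_0) \neq 0$. Therefore,
\begin{equation} \label{CoreEq}
\textrm{if } c_1 \notin \{x,y\} \textrm{, then } m=1 \textrm{ and } c_2 \textrm{ is a label between } x \textrm{ and } y \textrm{.}
\end{equation}
If $m \geq 2$, then $c_1$ must belong to every such pair $\{x,y\}$. This proves (ii).

Assume now that the rule~5 applies to the chain, so that $c_1$ is not a terminal of $T$. By \eqref{CoreEq}, we have $m=1$, and every path between terminals that uses $e(c_0)$ also uses $e(c_2)$. Hence these two links lie in the same segment. Otherwise there would be a vertex of degree at least three between them in the core, and a path using $e(c_0)$ could turn off there towards a terminal and avoid $e(c_2)$.

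The chain and its reversal have the total weight $1$. They correspond to the edge $e(c_1)=\{c_0,c_2\}$ of $\Gamma$, which joins two labels of the segment. Since $\Gamma$ is a forest, the $p$ labels span at most $p-1$ edges. This proves (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{OutsideLemma}]
Only the rules 1 and 2 can shift share to $u$. Assume first that $u$ is chosen for a closed component $K$. Since $K \subseteq F$, Lemma~\ref{ExchangeLemma} shows that no vertex of $S$ has neighbours in both $K$ and $C \setminus K$. No codeword has either, because $K$ is a component of $G[C]$. In particular, $I(u) \subseteq K$, and $u$ is not chosen for any other closed component.

Suppose that $\{u,x\}$ is a link. Its label $c$ lies in $B$, and hence outside $K$. Thus $I(x) = I(u) \cup \{c\}$ meets both $K$ and $C \setminus K$, which is impossible. So a vertex chosen in the rule~1 is isolated in $\Gamma$, and $\ms(u) = |K| \leq 2\Delta$.

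If the rule~1 does not apply, then $u$ receives at most one share, namely that of the label of the first link on the path from $u$ to the core. The claim follows from Lemma~\ref{ShareLemma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{InsideLemma}]
Let $x_1,\ldots,x_d$ be the neighbours of $u$ in the core of its cluster $T$. As $u$ is not a terminal, we have $d \geq 2$. The vertex $u$ receives nothing by the rule~2, and by the previous proof nothing by the rule~1. By Lemma~\ref{CoreLemma}(i), the rule~5 gives it at most $1$ if $d=2$, and nothing if $d \geq 3$. Let $r_j$ be the amount that $u$ receives by the rule~3 from the label of $\{u,x_j\}$, plus the amount that it receives by the rule~4 from chains with $c_1=x_j$. Then
\begin{equation} \label{ReceiveEq}
\ms(u) \leq r_1+\cdots+r_d + [d=2] \textrm{.}
\end{equation}

For each $j$ we define a path $P_j$ in $\Gamma$, and denote its length by $l_j$. Suppose that the rule~4 is applied in $T$ to a chain with $c_1=x_j$ and $m \geq 2$. As $c_2 \in F$, no other chain contributes to $r_j$. We let $P_j$ be the path $u,c_1,c_3,\ldots$ and call it \emph{long}. Its length is $l_j = 1+\lfloor m/2 \rfloor \geq 2$. If there is no such chain, then $P_j$ is just the link $\{u,x_j\}$. We have the following estimates:
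\begin{itemize}
\item[(a)] In all cases $r_j \leq 2l_j$. Indeed, if $P_j$ is long, then $r_j \leq 1+m \leq 2l_j$. Otherwise, the contributing chains have $m=1$ and total weight at most $1$.
\item[(b)] If $P_j$ is long and its chain ends in $B$, then $r_j \leq 1+m/2 \leq l_j+1/2 \leq 2l_j-1$.
\item[(c)] If $P_j$ is long and the odd path of its chain is falling, then $r_j \leq 2l_j-1$. Indeed, either (b) applies, or the chain ends in $o$ and $m$ is even.
\end{itemize}
The paths $P_j$ form a subtree $R$ of $\Gamma$ with $l+1$ vertices, where $l=l_1+\cdots+l_d$. By \eqref{PathEq}, a codeword $z \in I(u)$ is adjacent to every vertex of $R$ that can be reached from $u$ in $R$ without using $e(z)$. We distinguish three cases.

\medskip

1) Assume that some $z \in I(u)$ is not a label of $R$. Then $z$ is adjacent to all the vertices of $R$, so $l \leq \Delta-1$. By \eqref{ReceiveEq} and (a), we obtain $\ms(u) \leq 2l+1 < 2\Delta$.

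\medskip

2) Assume that some $P_j$ is long and the odd path of its chain is falling. Let $z$ be the last label of $P_j$. Then $z \in I(x_j) \cap F$. The label of $\{u,x_j\}$ lies in $B$, so also $z \in I(u)$. Hence $z$ is adjacent to all but one of the vertices of $R$, and $l \leq \Delta$. By \eqref{ReceiveEq}, (a) and (c), we obtain $\ms(u) \leq (2l-1)+1 \leq 2\Delta$.

\medskip

3) Assume that neither of the previous cases occurs. If $P_j$ is long, then the odd path of its chain is rising and the even path is falling. Thus $c_0=c_1^+$, and so
\begin{equation} \label{RisingEq}
c_0 \in I(x_j) \textrm{.}
\end{equation}
The labels of such an odd path lie in $F \setminus I(x_j)$, and hence outside $I(u)$. Therefore every element of $I(u)$ is the label of one of the links $\{u,x_j\}$. The following three possibilities remain, up to the numbering of the $x_j$.
\begin{itemize}
\item Suppose that $d \geq 3$. Take $z \in I(u)$, and let $e(z)=\{u,x_j\}$. Then $z \notin I(x_j)$. As $d \geq 3$, the link $\{u,x_j\}$ is the only link of the core that can separate $x_j$ from all the other terminals. If $P_j$ were long, Lemma~\ref{CoreLemma}(ii) would thus give $c_0=z$, contrary to \eqref{RisingEq}. So $x_j$ is a leaf of $R$, and $z$ is adjacent to all the other vertices of $R$. Hence $l \leq \Delta$ and $\ms(u) \leq 2l \leq 2\Delta$.

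\item Suppose that $d=2$ and $I(u)=\{z\}$, where $e(z)=\{u,x_1\}$. Then $x_1=o$, so $l_1=1$ and $r_1 \leq 1$. Again $z$ is adjacent to all the other vertices of $R$. Hence $l \leq \Delta$ and $\ms(u) \leq (2l-1)+1 \leq 2\Delta$.

\item Suppose that $d=2$ and $I(u)=\{z_1,z_2\}$, where $e(z_j)=\{u,x_j\}$. By \eqref{ReceiveEq} and symmetry, it suffices to show that $r_1 \leq \Delta-1/2$. If $P_1$ is not long, this follows from $r_1 \leq 2$ and $\Delta \geq 3$. So let $P_1$ be long. The codeword $z_2$ is adjacent to all the vertices of $P_1$, whence $l_1 \leq \Delta-1$. If the chain of $P_1$ ends in $B$, we are done by (b).

Assume then that the chain ends in $o$. We have $I(c_1)=I(x_1)=\{z_2\}$, and $c_0=z_2$ by \eqref{RisingEq}. Thus $\{o,c_1\}$ is a link with the label $c_0$. The computation \eqref{HalfEq}, applied to the sequence $o,c_0,c_1,\ldots,c_m,o$, shows that $K=\{c_0,\ldots,c_m\}$ induces a component of $G[C]$ isomorphic to a half graph. Its colour classes are $\{c_0,c_2,\ldots\}$ and $\{c_1,c_3,\ldots\}$, and $K \cap B = \{c_0\}$. But $u$ is adjacent to $c_0$ and to $z_1 \in B \setminus K$. This contradicts Lemma~\ref{ExchangeLemma}.
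\end{itemize}
Thus $\ms(u) \leq 2\Delta$ in all cases.
\end{proof}

\section{The proof of the bound for regular graphs} \label{Regular}

In this section, $G$ is a connected locatable $\Delta$-regular graph with $\Delta \geq 4$. We call $G$ \emph{exceptional} if it is $K_{\Delta+1}$, or $K_{\Delta+1,\Delta+1}$ minus a perfect matching. In $K_{\Delta+1}$, any two vertices form the symmetric difference of two neighbourhoods, so an OLD code omits at most one vertex. In the second graph, the same holds within each colour class. Omitting that many vertices does leave an OLD code, so both graphs have $\old(G) = \Delta n/(\Delta+1)$.

For the other graphs, we construct a code from a random ordering of the vertices, as in the usual proof of the Caro--Wei bound (see \cite{AS}). Each set that the code has to meet is given a cost, and the costs are divided into shares of the vertices. We then show that the average share is less than $\Delta$.

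\subsection{The shares and the shifting rule}

For $k \geq 1$, put
\[
w_k = -(\Delta+1)^2 \int_0^1 (1-q)^{\Delta} \ln(1-q^k) \, dq \textrm{.}
\]
These numbers are positive and decreasing, and $w_1=1$. Let $M(u)$ be the set of vertices $v \neq u$ that have a common neighbour with $u$. For $v \in M(u)$, write $i(u,v) = |N(u) \setminus N(v)|$. Then $1 \leq i(u,v) \leq \Delta-1$ and $|N(u) \, \triangle \, N(v)| = 2i(u,v)$. The \emph{share} of a vertex $u \in V$ is now defined as
\[
\sigma(u) = \Delta w_{\Delta-1} + \sum_{v \in M(u)} i(u,v) \, w_{2i(u,v)-1} \textrm{.}
\]

Counting the paths of length two that start at $u$ gives
\begin{equation} \label{BudgetEq}
\sum_{v \in M(u)} (\Delta - i(u,v)) = \Delta(\Delta-1) \textrm{.}
\end{equation}
We say that $u$ and $v$ are \emph{partners} if $i(u,v)=1$. By \eqref{BudgetEq}, a vertex has at most $\Delta$ partners. It is \emph{saturated} if it has exactly $\Delta$ of them. The share of a saturated vertex exceeds $\Delta$, and one rule takes care of this:
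\begin{itemize}
\item \textbf{Rule 6.} Each saturated vertex shifts $w_{\Delta-1}$ units to each of its partners.
\end{itemize}
We write $\bar{\sigma}(u)$ for the share of $u$ after the shifting.

\subsection{The theorem for regular graphs}

The following lemma is proved in Section~\ref{RegProofs}.

\begin{lemma} \label{RegLemma}
If $G$ is not exceptional, then $\bar{\sigma}(u) \leq \Delta$ for all $u \in V$, and the inequality is strict for some $u$.
\end{lemma}

\begin{thm} \label{RegThm}
Let $\Delta \geq 4$. If $G$ is a connected locatable $\Delta$-regular graph of order $n$, then
\[
\old(G) \leq \frac{\Delta}{\Delta+1}\, n \textrm{.}
\]
Equality holds if and only if $G$ is $K_{\Delta+1}$, or $K_{\Delta+1,\Delta+1}$ minus a perfect matching.
\end{thm}
\begin{proof}
It remains to prove strict inequality when $G$ is not exceptional. Let $\mathcal{D}$ be the list (with repetitions) of the sets $N(u)$ for $u \in V$, and the sets $N(u) \, \triangle \, N(v)$ for the unordered pairs with $v \in M(u)$. A code meeting all members of $\mathcal{D}$ is an OLD code, since vertices without a common neighbour have disjoint $I$-sets.

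Give the vertices independent values, uniformly distributed on $[0,1]$. Let $C$ consist of the vertices that have the largest value in at least one member of $\mathcal{D}$. Then $C$ is an OLD code.

Fix $c \in V$ and condition on its value being $q$. We have $c \notin C$ if and only if each $D \in \mathcal{D}$ containing $c$ has a vertex of value larger than $q$. These events are increasing in the other values, and their probabilities are $1-q^{|D|-1}$. By the inequality of Harris \cite{H}, the probability of an intersection of increasing events is at least the product of their probabilities. Hence
\[
\Pr(c \notin C) \geq \int_0^1 \prod_{D \ni c} (1-q^{|D|-1}) \, dq
= \frac{1}{\Delta+1} \int_0^1 \frac{\prod_{D \ni c} (1-q^{|D|-1})}{(1-q)^{\Delta}} \, \varphi(q) \, dq \textrm{,}
\]
where $\varphi(q) = (\Delta+1)(1-q)^{\Delta}$ is a probability density on $[0,1]$. Jensen's inequality $\int g \varphi \geq \exp \int (\ln g) \varphi$ now gives
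\[
\Pr(c \notin C) \geq \frac{1}{\Delta+1} \exp\left( \frac{\Delta - \sum_{D \ni c} w_{|D|-1}}{\Delta+1} \right) \textrm{.}
\]
By the definition of the shares and Lemma~\ref{RegLemma}, we have
\[
\sum_{c \in V} \sum_{D \ni c} w_{|D|-1} = \sum_{D \in \mathcal{D}} |D| \, w_{|D|-1} = \sum_{u \in V} \sigma(u) = \sum_{u \in V} \bar{\sigma}(u) < \Delta n \textrm{.}
\]
So the exponent above is positive on average over $c$. By the convexity of the exponential function, the expected size of $V \setminus C$ exceeds $n/(\Delta+1)$, and the claim follows.
\end{proof}

Since $\old$ is additive over components, the inequality also holds for disconnected graphs. Together with \cite{HY}, it thus holds for every locatable regular graph of degree $\Delta \geq 3$.

\subsection{The proof of the lemma} \label{RegProofs}

\begin{proof}[Proof of Lemma~\ref{RegLemma}]
We first establish the estimates
\begin{equation} \label{NumEq}
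(\Delta+1) w_{\Delta-1} < \frac{5}{8} \quad \textrm{and} \quad i \, w_{2i-1} \leq \frac{3}{8} \cdot \frac{\Delta-i}{\Delta-1} \quad (2 \leq i \leq \Delta-1) \textrm{.}
\end{equation}
We have $-\ln(1-y) \leq y/\sqrt{1-y}$ for $0 \leq y < 1$, and $1-q^k \geq 1-q$ for $0 \leq q \leq 1$. Hence $w_k \leq \beta_k$, where
\[
\beta_k = (\Delta+1)^2 \int_0^1 q^k (1-q)^{\Delta-1/2} \, dq = \frac{(\Delta+1)^2 \, k!}{\prod_{j=0}^{k} (\Delta+j+1/2)} \textrm{.}
\]
In the expression
\[
(\Delta+1)\beta_3 = 6 \cdot \frac{(\Delta+1)^2}{(\Delta+1)^2-1/4} \cdot \frac{\Delta+1}{(\Delta+5/2)(\Delta+7/2)} \textrm{,}
\]
both fractions are decreasing for $\Delta \geq 4$. The value at $\Delta=4$ is $800/1287 < 5/8$. As $w_{\Delta-1} \leq w_3 \leq \beta_3$, the first estimate follows. We also obtain $\beta_3 < 1/8$.

Put $\theta_i = i\beta_{2i-1}/(\Delta-i)$. For $2 \leq i \leq \Delta-2$, we have
\[
\frac{\theta_{i+1}}{\theta_i} = \frac{\Delta-i}{\Delta-i-1} \cdot \frac{2i+1}{\Delta+2i+1/2} \cdot \frac{2i+2}{\Delta+2i+3/2} \leq 2 \cdot \frac{2}{3} \cdot \frac{2}{3} < 1 \textrm{.}
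\]
Therefore $(\Delta-1)\theta_i \leq (\Delta-1)\theta_2 \leq 3\beta_3 < 3/8$ for $2 \leq i \leq \Delta-1$. This gives the second estimate.

\medskip

Next consider a saturated vertex $u$ with the partners $v_1,\ldots,v_\Delta$, and put $A=\{u,v_1,\ldots,v_\Delta\}$. By \eqref{BudgetEq}, we have $M(u)=\{v_1,\ldots,v_\Delta\}$. So each vertex of $N(u)$ has all its $\Delta$ neighbours in $A$, and misses exactly one $v_j$. Hence we can write $N(u)=\{y_1,\ldots,y_\Delta\}$ and
\[
N(v_j) = (N(u) \setminus \{y_j\}) \cup \{z_j\} \textrm{,} \quad \textrm{where } z_j \notin N(u) \textrm{.}
\]

Suppose that $z_1=\cdots=z_\Delta$, and put $A'=N(u) \cup \{z_1\}$. Then every vertex of $A$ has $\Delta$ neighbours in $A'$, and every vertex of $A'$ has $\Delta$ neighbours in $A$. Thus both $A \cup A'$ and $A \cap A'$ are unions of components of $G$. If $A \cap A' = \emptyset$, then $G$ is $K_{\Delta+1,\Delta+1}$ minus a perfect matching. Otherwise $V=A=A'$ and $G=K_{\Delta+1}$. As $G$ is not exceptional, the $z_j$ are therefore not all equal.

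A partner of $v_j$ has $\Delta-1 \geq 2$ common neighbours with $v_j$. It thus has a neighbour in $N(u)$ and lies in $A$. For $h \neq j$, the vertex $v_h$ is a partner of $v_j$ only if $z_h=z_j$. It follows that no $v_j$ is saturated, and that $u$ is the only saturated partner of each $v_j$. Consequently, saturated vertices receive nothing, every other vertex receives at most $w_{\Delta-1}$, and some vertex of $G$ is not saturated.

\medskip

If $u$ is saturated, then $\sigma(u) = \Delta w_{\Delta-1} + \Delta$, and so $\bar{\sigma}(u) = \Delta$. If $u$ has $t \leq \Delta-1$ partners, then the other vertices of $M(u)$ contribute $(\Delta-t)(\Delta-1)$ to the sum \eqref{BudgetEq}. By \eqref{NumEq}, we conclude that
\[
\bar{\sigma}(u) \leq (\Delta+1) w_{\Delta-1} + t + \frac{3}{8}(\Delta-t) < \frac{5}{8} + (\Delta-1) + \frac{3}{8} = \Delta \textrm{.} \qedhere
\]
\end{proof}

\end{document}
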